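\documentclass[onecolumn,amssymb,amsmath,nobibnotes,aps,prd]{revtex4}
\usepackage{bm}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\ph}{\hat{\mathbf p}}
\newcommand{\bpsi}{\bm\psi}
\newcommand{\bS}{\bm\Sigma}

\begin{document}

\title{Ordering of the Charmonium Mass Spectrum with Relativistic\\ Spin-Dependent Interaction in Momentum-Helicity Space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the momentum-helicity equation for quarkonium with unscreened linear confinement and instantaneous one-gluon exchange, keeping the Dirac spinors unexpanded. For every quark mass and every fixed coupling $0<\alpha_s<3/2\pi$, we prove that the lowest states are ordered as $0^{-+}<1^{--}<1^{++}<1^{+-}<2^{++}<2^{--}<2^{-+}<3^{--}<\cdots$. The remaining state, $0^{++}$, lies between $0^{-+}$ and $1^{++}$, and it can fall on either side of $1^{--}$. We also prove $M(n^3P_0)<M(n^3P_1)$ and $M(n^3L_L)<M(n^1L_L)$ for all radial excitations. These results hold to all orders in $\alpha_s$ and $v/c$ within the model. Except for the comparison of $^3L_L$ with $^1L_L$, they also hold with a Gaussian form factor or a running coupling. They follow from an exact positivity identity for the helicity kernels.
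\end{abstract}

\maketitle

\section{Introduction}

The fine and hyperfine structure of charmonium is usually obtained by fitting a potential and solving a bound-state equation numerically. Radin~\cite{Radin} did this in the momentum-helicity basis of Ref.~\cite{FEG}, without treating the spin-dependent forces as perturbations, and obtained nine levels with $j\le1$. That calculation uses one-gluon exchange truncated at order $1/m^2$, a cutoff on the linear potential, and a Gaussian form factor.

The nonrelativistic Cornell problem can now be solved in momentum space with very high precision and without a cutoff~\cite{SBV}. Relativistic equations have been solved numerically with several kernels~\cite{GDD,RM,PJP,MDF}, most recently for arbitrary spin and parity~\cite{SB}. Such calculations give the spectrum at chosen parameter values. They do not show which of its features are forced by the interaction.

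Exact results of that kind are known for the spin-independent Schr\"odinger equation~\cite{BGM} and for the one-body Dirac equation~\cite{GMS}; see the review~\cite{Martin}. QCD inequalities show that the pseudoscalar is the lightest flavor-nonsinglet meson~\cite{QCD}. For the order of the levels inside a quarkonium spin multiplet, the results known to us treat the spin-dependent terms to first order~\cite{Sch,SM}.

Here we replace the $1/m^2$ potential of Ref.~\cite{Radin} by the Dirac kernel from which it is derived. The cutoff and the form factor are then unnecessary. At fixed coupling we determine, for every pair of $J^{PC}$ channels, whether their lowest states have a parameter-independent order, and what that order is. We also obtain inequalities for all radial excitations. To our knowledge these are the first such theorems for a relativistic two-body equation with the full spin dependence of one-gluon exchange. The work is analytic, and no masses are computed numerically.

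Section~II sets up the equation in the helicity basis. Section~III gives the potential for every $j$ and derives the positivity identity. The ordering theorem is proved and compared with the measured spectrum in Sect.~IV, and Sect.~V is a summary. Two technical proofs are given in the appendices.

\section{Relativistic Bound-State Equation in the Momentum-Helicity Basis}

Let the quark and the antiquark have mass $m$ and relative momentum $\mathbf p$. We write
\begin{equation}
E=\sqrt{p^2+m^2},\qquad a=\frac mE,\qquad b=\frac pE,\qquad z=\frac{p^2+p'^2}{2pp'},
\end{equation}
and $E',a',b'$ for the values at $p'$. A state $\Phi$ consists of a spin-singlet amplitude $\phi(\mathbf p)$ and a spin-triplet amplitude $\bpsi(\mathbf p)$. The homogeneous Lippmann-Schwinger equation is
\begin{equation}\label{LS}
(M-2E)\,\Phi=V\Phi .
\end{equation}
We read it as the eigenvalue problem of the quadratic form $h[\Phi]=2E[\Phi]+V[\Phi]$, where $E[\Phi]=\int E|\Phi|^2d^3p$.

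Write the Dirac matrices as $\beta=\tau_3$ and $\bm\alpha=\tau_1\bS$, with two commuting sets of Pauli matrices $\tau_i$ and $\Sigma_i$. The positive-energy (reduced Salpeter) amplitude is
\begin{equation}
\Psi=\frac1{2\sqrt2}\;\mathcal U\,(\tau_1+i\tau_2)(\phi+\bS\cdot\bpsi)\,\mathcal U^\dagger,\qquad
\mathcal U=e^{-\frac i2\vartheta\,\tau_2\bS\cdot\ph},
\end{equation}
with $\cos\vartheta=a$ and $\sin\vartheta=b$, so that $\mathcal U\beta\,\mathcal U^\dagger=(\bm\alpha\cdot\mathbf p+\beta m)/E$. Conjugation by $\mathcal U$ fixes a matrix that commutes with $\tau_2\bS\cdot\ph$. It multiplies an anticommuting matrix from the left by $a-ib\tau_2\bS\cdot\ph$. Hence
\begin{equation}\label{Psi}
2\sqrt2\,\Psi=i\tau_2\phi+\tau_1a\phi-\tau_3\bS\cdot(b\ph\phi)+\tau_1\bS\cdot\bpsi_1+i\tau_2\bS\cdot\bpsi_2-\tau_3\,b\ph\cdot\bpsi+i\bS\cdot(b\ph\times\bpsi).
\end{equation}
Here $\bpsi_1=a\bpsi_\parallel+\bpsi_\perp$ and $\bpsi_2=\bpsi_\parallel+a\bpsi_\perp$, where $\bpsi_\parallel$ and $\bpsi_\perp$ are the parts along and across $\ph$.

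Let $Y_j(\ph)$ be a spherical harmonic. The triplet state of helicity $0$ is $\mathbf Y^0=\ph Y_j$. The parity combinations of helicities $\pm1$ are $\mathbf Y^+=p\nabla Y_j/\sqrt{j(j+1)}$ and $\mathbf Y^-=\ph\times\mathbf Y^+$. The channels are
\begin{equation}
\begin{array}{lll}
\cS_j\ (j\ge0):\quad&\phi=f(p)Y_j,&J^{PC}=0^{-+},1^{+-},2^{-+},\dots\\
\cT_j\ (j\ge1):&\bpsi=f(p)\mathbf Y^-,&J^{PC}=1^{++},2^{--},3^{++},\dots\\
\cN_j\ (j\ge0):&\bpsi=f(p)\mathbf Y^0+k(p)\mathbf Y^+,\quad&J^{PC}=0^{++},1^{--},2^{++},\dots
\end{array}
\end{equation}
with $k=0$ for $j=0$. The channels $\cS_j$ and $\cT_j$ are the $^1L_L$ and $^3L_L$ states with $L=j$. Put
\[
s_j^2=\frac{j}{2j+1},\qquad c_j^2=\frac{j+1}{2j+1}.
\]
Then $s_j\mathbf Y^0+c_j\mathbf Y^+$ has orbital angular momentum $j-1$, and $c_j\mathbf Y^0-s_j\mathbf Y^+$ has $j+1$.

For a radial function $u(r)$, let $u[F]=\int u\,|\tilde F|^2d^3r$, where $\tilde F$ is the Fourier transform of $F(\mathbf p)$. In the partial wave $l$ this is the form $u_l[f]=\iint\overline{f(p)}\,u_l(p,p')f(p')\,p^2p'^2dp\,dp'$, with
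\begin{equation}\label{ul}
u_l(p,p')=\frac2\pi\int_0^\infty u(r)j_l(pr)j_l(p'r)\,r^2dr=\frac1{4\pi^2}\int_{-1}^1\hat u(q)P_l(x)\,dx,\qquad q^2=2pp'(z-x).
\end{equation}
We use the same symbol for a kernel and its form. For $F=f\mathbf Y^0+k\mathbf Y^+$, the value of $u[F]$ is
\begin{equation}\label{uN}
u^{\cN}_j[f,k]=u_{j-1}[s_jf+c_jk]+u_{j+1}[c_jf-s_jk].
\end{equation}
For $k=0$ and for $f=0$ it reduces respectively to
\[
u_j^\parallel=s_j^2u_{j-1}+c_j^2u_{j+1},\qquad u_j^\perp=c_j^2u_{j-1}+s_j^2u_{j+1}.
\]

\section{Quark-Antiquark Potential in the Momentum-Helicity Basis}

We take linear confinement and $\gamma^\mu\otimes\gamma_\mu$ exchange without retardation:
\begin{equation}\label{V}
V[\Phi]=\sigma_0\,r[\Phi]+\int d^3r\;\mathrm{tr}\,\tilde\Psi^\dagger\Big\{r\big(\sigma_t\tilde\Psi-\sigma_s\beta\tilde\Psi\beta\big)-w(r)\big(\tilde\Psi-\alpha_i\tilde\Psi\alpha_i\big)\Big\}.
\end{equation}
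The three tensions describe spin-independent, timelike-vector and scalar confinement. We assume
\begin{equation}\label{sig}
\sigma_0\ge0,\qquad\sigma_t\ge\sigma_s\ge0,\qquad\sigma_0+\sigma_t>0,
\end{equation}
and write $\sigma_\pm=\sigma_t\pm\sigma_s$. The gluon potential is
\begin{equation}\label{w}
\hat w(q)=\frac{4\pi}{q^2}\,\frac43\alpha_s(q^2)=\frac{4\pi}{q^2}\int e^{-\lambda^2q^2}dg(\lambda),\qquad w(r)=\int\frac{\mathrm{erf}(r/2\lambda)}{r}\,dg(\lambda),
\end{equation}
where $dg$ is a finite positive measure on $[0,\infty)$. A point mass at $\lambda=0$ gives the \emph{fixed coupling} $w=g/r$, with $g=4\alpha_s/3$. A point mass at $\lambda>0$ gives the form factor of Ref.~\cite{Radin}, whose confinement is the case $\sigma_t=\sigma_s=0$. A sum of point masses gives the running coupling of Ref.~\cite{GI}.

The seven terms of Eq.~(\ref{Psi}) are orthogonal under the trace. The map $\Psi\mapsto\Psi-\alpha_i\Psi\alpha_i$ multiplies them by $4,-2,0,2,0,4,2$. The map $\Psi\mapsto-\beta\Psi\beta$ multiplies them by $1,1,-1,1,1,-1,-1$. Therefore $V=C-K$, with
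\begin{align}
K&=2w[\phi]-w[a\phi]+w[\bpsi_1]+2w[b\ph\cdot\bpsi]+w[b\ph\times\bpsi],\label{K}\\
C&=\sigma_0r[\Phi]+\frac{\sigma_+}2\big(r[\phi]+r[a\phi]+r[\bpsi_1]+r[\bpsi_2]\big)+\frac{\sigma_-}2\big(r[b\ph\phi]+r[b\ph\cdot\bpsi]+r[b\ph\times\bpsi]\big).\label{C}
\end{align}
Let $W_l$ and $R_l$ be the partial waves of $w$ and $r$. Define the kernels
\[
X_l=(1-aa')W_l,\qquad Z_l=bb'W_l,
\]
and the common part
\[
h_l^0[f]=2E[f]-W_l[f]+\sigma_0R_l[f]+\frac{\sigma_+}2\big(R_l[f]+R_l[af]\big).
\]
Then, for every $j$,
\begin{align}
h_{\cS_j}[f]&=h^0_j[f]-X_j[f]+\frac{\sigma_-}2R^\parallel_j[bf],\label{hS}\\
h_{\cT_j}[f]&=h^0_j[f]-Z^\perp_j[f]+\frac{\sigma_-}2R^\perp_j[bf],\label{hT}\\
h_{\cN_j}[f,k]&=2E[f]+2E[k]-W^\cN_j[af,k]-2Z_j[f]-Z_j[k]+\sigma_0R^\cN_j[f,k]\nonumber\\
&\quad+\frac{\sigma_+}2\big(R^\cN_j[af,k]+R^\cN_j[f,ak]\big)+\frac{\sigma_-}2\big(R_j[bf]+R_j[bk]\big).\label{hN}
\end{align}
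In particular,
\begin{equation}\label{hN0}
h_{\cN_0}[f]=h^0_1[f]+X_1[f]-2Z_0[f]+\frac{\sigma_-}2R_0[bf].
\end{equation}
Helicity kernels for vector exchange are well known from nucleon-nucleon scattering~\cite{Bonn}. The next statement is an application of the Kato-Herbst inequality~\cite{Herbst}; see Ref.~\cite{HS} for related critical couplings. It is proved in Appendix~A.

\medskip\noindent\textbf{Proposition 1.} \emph{Let $m\ge0$ and $g_0=\frac43\alpha_s(\infty)$. If $g_0>2/\pi$, then $h_{\cS_0}$ is unbounded below. If $g_0<2/\pi$, the following hold.}

\emph{(i) Every channel has a purely discrete spectrum $M_1\le M_2\le\cdots$.}

\emph{(ii) All radial amplitudes range over the same form domain $\cD$, in which $C_c^\infty(0,\infty)$ is dense. On $\cD$, $R_l\le R_{l+1}$ as forms.}

\emph{(iii) For $w=g\,\mathrm{erf}(r/2\lambda)/r$ with $g<2/\pi$, the masses are continuous as $\lambda\to0$, as $g\to0$, and as $m\to0$.}
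\medskip

Thus the form factor can be removed when $\alpha_s<3/2\pi\approx0.477$. This range contains the value $0.2863$ of Ref.~\cite{Radin}.

We now derive the identity on which the ordering rests. Put $\rho=-\Delta w$ and $A=-w'/r$. By Eq.~(\ref{w}), $\rho$ is a superposition of Gaussians plus a point source, so it is nonnegative and nonincreasing for $r>0$. If $w\ne0$, Gauss's law $r^3A=g_0+\int_{0^+}^r\rho(t)\,t^2dt$ gives
\begin{equation}\label{Arho}
A>0,\qquad A\ge\rho/3\qquad(r>0).
\end{equation}
The Bessel recurrences give
\[
(2l+1)\frac d{dr}\big[r\,j_l(pr)j_l(p'r)\big]=pp'r^2\big[j_{l-1}(pr)j_{l-1}(p'r)-j_{l+1}(pr)j_{l+1}(p'r)\big].
\]
An integration by parts in Eq.~(\ref{ul}) yields the first relation below, for $l\ge1$. The second follows from $\hat\rho=q^2\hat w$ and $xP_l=s_l^2P_{l-1}+c_l^2P_{l+1}$:
\begin{equation}\label{rec}
pp'(W_{l-1}-W_{l+1})=(2l+1)A_l,\qquad 2pp'(zW_l-W_l^\parallel)=\rho_l .
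\end{equation}
Combining them, with $lA_l$ omitted for $l=0$, we obtain
\begin{align}
\Pi^+_l&\equiv pp'(zW_l-W_{l+1})=lA_l+\tfrac12\rho_l&&(l\ge0),\label{Pp}\\
\Pi^-_l&\equiv pp'(W_{l-1}-zW_l)=(l+1)A_l-\tfrac12\rho_l&&(l\ge1).\label{Pm}
\end{align}
By Eq.~(\ref{Arho}), both are partial waves of nonnegative potentials, and the potential of $\Pi_l^-$ is at least $A/2>0$. Also, $W_{l+1}\le W_{l-1}$ as forms.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $m\ge0$ and $w\neq0$. Then}
\begin{align}
D_l^+&\equiv X_l-Z_{l+1}=2\,\frac{(1+aa')\,\Pi^+_l+bb'\,\Pi^-_{l+1}}{(E+E')^2}&&(l\ge0),\label{Dp}\\
D_l^-&\equiv Z_{l-1}-X_l=2\,\frac{(1+aa')\,\Pi^-_l+bb'\,\Pi^+_{l-1}}{(E+E')^2}&&(l\ge1).\label{Dm}
\end{align}
\emph{Moreover, $D_l^\pm[f]>0$ for every nonzero $f\in\cD$.}

\medskip\noindent\emph{Proof.} We use three kinematic identities:
\begin{gather*}
EE'-m^2=pp'z-\tfrac12(E-E')^2,\qquad \tfrac12(E+E')^2=m^2+EE'+pp'z,\\
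(E-E')^2(E+E')^2=4p^2p'^2(z^2-1).
\end{gather*}
The first gives $EE'D^\pm_l=\Pi^\pm_l\mp\frac12(E-E')^2W_l$. The other two then give
\[
\tfrac12(E+E')^2EE'D_l^\pm=(m^2+EE')\,\Pi_l^\pm+pp'z\,\Pi_l^\pm\mp p^2p'^2(z^2-1)W_l .
\]
For the upper sign, the last two terms add up to $p^2p'^2(W_l-zW_{l+1})=pp'\Pi^-_{l+1}$. For the lower sign, they add up to $p^2p'^2(zW_{l-1}-W_l)=pp'\Pi^+_{l-1}$. Division by $\frac12EE'(E+E')^2$ proves Eqs.~(\ref{Dp}) and (\ref{Dm}).

Now insert $(E+E')^{-2}=\int_0^\infty t\,e^{-tE}e^{-tE'}dt$. For $f\in C_c^\infty(0,\infty)$ and $f_t=e^{-tE}f$,
\begin{equation}\label{Lap}
D_l^\pm[f]=2\int_0^\infty t\,dt\,\Big(\Pi_l^\pm[f_t]+\Pi_l^\pm[af_t]+\Pi^\mp_{l\pm1}[bf_t]\Big).
\end{equation}
All terms are nonnegative. At least one contains a $\Pi^-$ and is strictly positive for nonzero $f$. The left side is continuous on $\cD$. By Fatou's lemma, that term remains a lower bound for every $f\in\cD$. $\square$

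\section{Discussion and Results}

Let $M_n$ denote the $n$th mass in a channel, counted with multiplicity at fixed spin projection.

\medskip\noindent\textbf{Theorem 3.} \emph{Assume Eq.~(\ref{sig}), $m>0$, $w\ne0$ and $\alpha_s(\infty)<3/2\pi$. Then the following hold for every $n\ge1$.}

\emph{(a) $M_n(0^{++})<M_n(1^{++})$ and $M_n(0^{++})<M_n(1^{+-})$.}

\emph{(b) With $\theta=1/2$, and also with $\theta=1/3$ if $\sigma_t=\sigma_s$,}
\[
\sum_{i=1}^nM_i(1^{++})>\sum_{i=1}^n\big[\theta M_i(0^{++})+(1-\theta)M_i(1^{+-})\big].
\]

\emph{(c) At fixed coupling, $M_n(\cT_j)<M_n(\cS_j)$ for all $j\ge1$.}

\emph{(d) $M_n(\cS_j)<M_{2n-1}(\cN_{j+1})$ for $j\ge0$, and $M_n(\cT_j)<M_{2n-1}(\cN_{j+1})$ for $j\ge1$.}

\emph{(e) $M_1(\cN_j)<M_1(\cT_j)$ for $j\ge1$, and $M_1(0^{-+})<M_1(0^{++})$.}

\medskip\noindent\emph{Proof.} Suppose that two of the forms satisfy $h'<h$ on all nonzero vectors. Evaluating $h'$ on the span of the first $n$ eigenvectors of $h$, the min-max principle gives $M_n'<M_n$. We use this in (a), (c) and (d).

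(a) Put $\delta[f]=\frac{\sigma_-}6(R_2-R_0)[bf]\ge0$. Equations (\ref{hS}), (\ref{hT}) and (\ref{hN0}) give
\begin{equation}\label{Pwave}
h_{\cT_1}-h_{\cN_0}=\tfrac13(4D_1^-+D_1^+)+\delta,\qquad h_{\cS_1}-h_{\cN_0}=2D_1^-+2\delta .
\end{equation}
Both differences are strictly positive by Lemma~2.

(b) It follows from Eq.~(\ref{Pwave}) that
\[
2h_{\cT_1}-h_{\cN_0}-h_{\cS_1}=\tfrac23(D_1^-+D_1^+),\qquad 3h_{\cT_1}-h_{\cN_0}-2h_{\cS_1}=D_1^+-\delta ,
\]
and $\delta=0$ if $\sigma_t=\sigma_s$. Sum these over the first $n$ eigenvectors of $h_{\cT_1}$. The sum of a form over $n$ orthonormal vectors is at least the sum of its $n$ lowest eigenvalues, which gives (b).

(c) From Eqs.~(\ref{hS}) and (\ref{hT}),
\begin{equation}\label{ST}
h_{\cS_j}[f]-h_{\cT_j}[f]=\big(c_j^2D_j^--s_j^2D_j^+\big)[f]+\frac{\sigma_-}{2(2j+1)}(R_{j+1}-R_{j-1})[bf].
\end{equation}
The second term is nonnegative. Appendix~B shows that the first is strictly positive at fixed coupling.

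(d) The transformation of $(f,k)$ in Eq.~(\ref{uN}) is orthogonal. Since $W_{j+2}\le W_j$ and $R_{j+2}\ge R_j$,
\[
W^\cN_{j+1}[f,k]\le W_j[f]+W_j[k],\qquad R^\cN_{j+1}[f,k]\ge R_j[f]+R_j[k].
\]
Insert these in Eq.~(\ref{hN}) and use $W_j[af]=W_j[f]-Z_{j+1}[f]-D_j^+[f]$. The result is
\[
h_{\cN_{j+1}}[f,k]\ge h_*[f]+h_*[k]+D_j^+[f],\qquad h_*[f]=h_j^0[f]-Z_{j+1}[f]+\frac{\sigma_-}2R_{j+1}[bf].
\]
Since $R_{j+1}\ge R_j^\parallel$ and $R_{j+1}\ge R_j^\perp$, we have
\[
h_*-h_{\cS_j}\ge D_j^+>0,\qquad h_*-h_{\cT_j}\ge c_j^2(D_j^-+D_j^+)>0\quad(j\ge1).
\]
Thus $h_{\cN_{j+1}}$ strictly exceeds the direct sum of two copies of $h_{\cS_j}$, and likewise for $h_{\cT_j}$. The $(2n-1)$th eigenvalue of such a sum is the $n$th eigenvalue of one copy.

(e) Here we use pointwise positivity of kernels, as in the Perron-Frobenius argument. With $G=e^{-t^2r^2}$,
\begin{equation}\label{Gauss}
\frac{\mathrm{erf}(r/2\lambda)}r=\frac2{\sqrt\pi}\int_0^{1/2\lambda}G\,dt,\qquad r=\frac1{\sqrt\pi}\int_0^\infty(1-G)\,\frac{dt}{t^2}.
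\end{equation}
By Eq.~(\ref{ul}), $G_l(p,p')$ is a positive factor independent of $l$, times
\[
i_l(y)=\frac12\int_{-1}^1e^{yx}P_l(x)\,dx>0,\qquad y=\frac{pp'}{2t^2}.
\]
Hence $W_l[|f|]\ge W_l[f]$ and $R_l[|f|]\le R_l[f]$. In $h_{\cT_j}$ and $h_{\cN_0}$, every potential term is a nonnegative multiple of $-W_l$ or $R_l$ evaluated on $f$, $af$ or $bf$. So each of these two channels has a ground state $f\ge0$.

Clearly $i_0>i_1$. We also have $c_j^2i_{j-1}+s_j^2i_{j+1}>i_j$ for $j\ge1$. To see this, put $v=y\,i_j$. The recurrences for $i_l$ show that the difference of the two sides is $(v'-v)/y$. The equation $v''=[1+j(j+1)/y^2]v$ gives
\[
\big[e^y(v'-v)\big]'=j(j+1)\,e^y\,v/y^2>0,
\]
and $v'-v=0$ at $y=0$. It now follows from Eq.~(\ref{Gauss}) that the four kernels
\[
W_0-W_1,\qquad W_j^\perp-W_j,\qquad R_1-R_0,\qquad R_j-R_j^\perp
\]
are pointwise positive. The constant in the representation of $r$ cancels in the last two.

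Put $\gamma=\sigma_0+\frac12\sigma_+(1+aa')-\frac12\sigma_-bb'$, which is nonnegative by Eq.~(\ref{sig}). The differences $h_{\cT_j}[f]-h_{\cN_j}[0,f]$ and $h_{\cN_0}[f]-h_{\cS_0}[f]$ have the respective kernels
\begin{gather}
(1-bb')(W_j^\perp-W_j)+\gamma\,(R_j-R_j^\perp),\\
2(1-aa'-bb')W_0+aa'(W_0-W_1)+\gamma\,(R_1-R_0).\label{last}
\end{gather}
Both are pointwise positive, since $aa'+bb'\le1$. Using the nonnegative ground states of $\cT_j$ and $\cN_0$ as trial functions in $\cN_j$ and $\cS_0$ proves (e). $\square$

\medskip\noindent\textbf{Corollary 4.} \emph{At fixed coupling $0<\alpha_s<3/2\pi$, with $m>0$ and tensions obeying Eq.~(\ref{sig}), the lowest masses satisfy}
\begin{equation}\label{chain}
0^{-+}<1^{--}<1^{++}<1^{+-}<2^{++}<2^{--}<2^{-+}<3^{--}<\cdots,\qquad 0^{-+}<0^{++}<1^{++}.
\end{equation}
\emph{The first chain continues as $\cN_j<\cT_j<\cS_j<\cN_{j+1}$ for all $j\ge1$. The only pair left unordered is $0^{++}$ and $1^{--}$, and both of its orders occur.}

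\medskip\noindent\emph{Proof.} The chains are the case $n=1$ of Theorem~3.

At $g=\sigma_t=\sigma_s=0$, the $S$ wave in $\cN_1$ has the same form as $\cS_0$. The kernel (\ref{last}) reduces to $\sigma_0(R_1-R_0)$, which is positive. Hence $M_1(1^{--})\le M_1(0^{-+})<M_1(0^{++})$.

At $m=\sigma_0=\sigma_s=0$ and $g>0$, we have $a=0$ and $b=1$, so $h_{\cN_0}=h_{\cS_0}$. The proof of (d) still applies and gives $M_1(0^{++})=M_1(0^{-+})<M_1(1^{--})$.

By Proposition~1(iii), the first order persists for small $g>0$ and the second for small $m>0$. $\square$
\medskip

The nonrelativistic limit provides a check. For large $m$, $D_l^\pm\simeq\Pi_l^\pm/m^2$. With $\sigma_t=\sigma_s=0$, Eq.~(\ref{Pwave}) then says that the $^3P_0$ and $^3P_1$ potentials differ from the $^1P_1$ potential by
\[
\frac{\rho-4A}{m^2}\qquad\text{and}\qquad\frac{\rho/2-A}{m^2}.
\]
These are the usual sums of the spin-orbit, tensor and spin-spin terms. The limit also explains the restriction in (c). With a form factor, $A(0)=\rho(0)/3$, so $\rho/2-A$ is positive near the origin and the comparison of the two forms fails.

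\begin{table}[h]
\caption{Lowest masses in MeV. The measured values follow the order of Eq.~(\ref{chain}).}
\begin{ruledtabular}
\begin{tabular}{lllll}
$J^{PC}$&$c\bar c$ state&Exp.~\cite{PDG}&Ref.~\cite{Radin}&$b\bar b$, Exp.~\cite{PDG}\\ \hline
$0^{-+}$&$\eta_c$&2984.1&2980.4&9398.7\\
$1^{--}$&$J/\psi$&3096.9&3096.9&9460.4\\
$0^{++}$&$\chi_{c0}$&3414.7&3397.4&9859.4\\
$1^{++}$&$\chi_{c1}$&3510.7&3503.5&9892.8\\
$1^{+-}$&$h_c$&3525.4&3526.2&9899.3\\
$2^{++}$&$\chi_{c2}$&3556.2&--&9912.2\\
$2^{--}$&$\psi_2$&3823.5&--&10163.7\\
$2^{-+}$&$\eta_{c2}$&--&--&--\\
$3^{--}$&$\psi_3$&3842.7&--&--
\end{tabular}
\end{ruledtabular}
\end{table}

Table~I compares the corollary with the data. The theorem also has three quantitative consequences, none of which requires solving Eq.~(\ref{LS}).

\begin{enumerate}
\item At fixed coupling and $\sigma_t=\sigma_s$, parts (b) and (c) give
\[
\tfrac13\big[M(\chi_{c0})+2M(h_c)\big]<M(\chi_{c1})<M(h_c).
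\]
With the measured masses this reads $3488.5<3510.7<3525.4$~MeV.

\item Any fixed-coupling model of the form (\ref{V}) that fits the $\psi_2$ and the $\psi_3$ places the $\eta_{c2}$ between $3823.5$ and $3842.7$~MeV.

\item Part (a) holds for every coupling of the form (\ref{w}) covered by the theorem. No such model can have $\chi_{c1}(3872)$ as its $2^3P_1$ level and the heavier $\chi_{c0}(3915)$ as its $2^3P_0$ level. This assignment cannot be rescued by refitting, by relativistic corrections, or by higher orders in the spin-dependent forces.
\end{enumerate}

\section{Summary and Outlook}

We have extended the momentum-helicity treatment of charmonium to unexpanded Dirac spinors and arbitrary $j$, with no cutoff on the confining potential and no need for a form factor. Lemma~2 expresses the spin dependence of one-gluon exchange through manifestly positive forms. At fixed coupling this settles the order of the lowest states of all quark-antiquark channels, and it gives inequalities for all radial excitations.

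The results concern the Hamiltonian (\ref{V}), not QCD itself. They do not cover retardation, unequal masses, open-flavor channels, or confinement with $\sigma_s>\sigma_t$. For excited states of the coupled channels $\cN_j$ we have only the one-sided bounds (d). Adding the retardation term and treating unequal masses are the natural next steps.

\appendix

\section{Proof of Proposition 1}

Let $\mathcal Q$ be the space with squared norm $\int(1+p)|\Phi|^2d^3p+r[\Phi]$. It is compactly embedded in $L^2$ by Rellich's criterion. Smooth functions of $\mathbf p$ with compact support away from $0$ are dense in $\mathcal Q$ and in its dual $\mathcal Q^*$.

The multipliers in Eqs.~(\ref{K}) and (\ref{C}), as well as $b$ and $(1+a)^{-1}$, are bounded. Their gradients are bounded by a constant times $1/p$, uniformly in $m$. By Hardy's inequality they are bounded on $H^1(d^3p)$. By interpolation they are bounded on $H^{1/2}(d^3p)$, whose squared norm is $\|\Phi\|^2+r[\Phi]$. Since $\bpsi_1+\bpsi_2=(1+a)\bpsi$, the form $C+\|\Phi\|^2$ is equivalent to this squared norm.

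The Kato-Herbst inequality~\cite{Herbst} states that
\[
\int\frac{|\tilde F|^2}r\,d^3r\le\frac\pi2\int p\,|F|^2d^3p,
\]
and the constant is optimal already on radial functions. For each $\varepsilon>0$ we have $w\le(g_0+\varepsilon)/r+\mathrm{const}$. So each term of $K$ is bounded on $\mathcal Q$. Drop the negative term in Eq.~(\ref{K}) and use $a^2+2b^2\le2$ and $1+b^2\le2$. This gives
\[
K\le\pi(g_0+\varepsilon)\int p\,|\Phi|^2d^3p+\mathrm{const}\,\|\Phi\|^2 .
\]
If $g_0<2/\pi$, a constant shift of $h$ is therefore equivalent to the squared norm of $\mathcal Q$. Hence $h$ is closed and its operator has compact resolvent. This proves (i).

In the partial wave $l$, the operator $r^2=-\Delta_p$ is $L_l=L_0+l(l+1)/p^2$. Hardy's inequality $L_0\ge1/4p^2$ gives $L_0\le L_l\le(2l+1)^2L_0$, and clearly $L_l\le L_{l+1}$. The square root is operator monotone. Hence $R_0\le R_l\le(2l+1)R_0$ and $R_l\le R_{l+1}$, which proves (ii).

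In each limit in (iii), the above bounds are uniform. The mass operators converge strongly as maps $\mathcal Q\to\mathcal Q^*$. For $\lambda\to0$ and $g\to0$ this follows by dominated convergence. For $m\to0$ it holds because the multipliers are uniformly bounded and converge on the dense set above. The inverses of the shifted operators then converge strongly. Compactness of the embedding turns this into norm convergence of the resolvents on $L^2$, which proves (iii).

Finally, let $g_0>2/\pi$. Choose a smooth radial $\phi$ with $g_0\langle1/r\rangle>\langle p\rangle$, and shrink it in coordinate space by a factor $\kappa\to\infty$. The form $C$ stays bounded. So does $w[a\phi]$, because $pa^2\le m/2$. Since $E\le p+m$ and $w\ge g_0/r$,
\[
h\le2\kappa\big(\langle p\rangle-g_0\langle1/r\rangle\big)+\mathrm{const}\longrightarrow-\infty .\qquad\square
\]

\section{Positivity of the Singlet-Triplet Difference at Fixed Coupling}

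For $w=g/r$, Eqs.~(\ref{ul}) and (\ref{rec}) give
\[
W_l=\frac{g\,Q_l(z)}{\pi pp'},\qquad A_l=\frac g\pi\,\frac{Q_{l-1}(z)-Q_{l+1}(z)}{2l+1},\qquad\rho_l=\frac{2g}\pi\,\delta_{l0},
\]
where $Q_l$ is the Legendre function of the second kind. The logarithms cancel in $A_l$, so $A_l$ is a continuous kernel. For $j\ge1$ we have $c_j^2\Pi_j^--s_j^2\Pi_j^+=A_j$. Lemma~2 therefore gives
\begin{equation}\label{three}
c_j^2D_j^--s_j^2D_j^+=2\,\frac{aa'A_j+(1-bb')A_j+bb'B_j}{(E+E')^2},\qquad B_j=A_j+c_j^2\Pi^+_{j-1}-s_j^2\Pi^-_{j+1}.
\end{equation}
The form $aa'A_j$ is strictly positive. We show that the other two terms in the numerator are nonnegative forms. The argument of Eq.~(\ref{Lap}) then makes the whole expression strictly positive on $\cD$.

\emph{The term $(1-bb')A_j$.} We factor it as
\[
(1-bb')A_j=2pp'\,\frac{1-bb'}{p^2+p'^2}\cdot zA_j,\qquad(2j+1)\,zA_j=\Pi^+_{j-1}+\Pi^-_{j+1}.
\]
The second identity follows from Eqs.~(\ref{rec})--(\ref{Pm}), and it shows that $zA_j$ is positive semidefinite.

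Pick's theorem~\cite{AM} states that if $F$ is analytic with $|F|\le1$ on $\mathrm{Re}\,\zeta>0$, then the kernel $[1-F(\zeta)\overline{F(\zeta')}]/(\zeta+\bar\zeta')$ is positive semidefinite. Apply it to $F(\zeta)=\sqrt{\zeta/(\zeta+m^2)}$ at $\zeta=p^2$, where $F=b$. Thus the first factor is also positive semidefinite. By Schur's theorem, so is the pointwise product of the two kernels.

\emph{The term $B_j$.} Equations (\ref{Pp}) and (\ref{Pm}) give
\begin{align*}
3B_1&=3(A_1-A_2)+2g/\pi,\\
(2j+1)B_j&=(j^2-1)(A_{j-1}-A_{j+1})+(2j+1)(A_j-A_{j+1})\qquad(j\ge2).
\end{align*}
A positive constant kernel is a nonnegative form. So it suffices to show that $A_l\ge A_{l+1}$ as forms for $l\ge1$.

In the variable $\xi=\ln(p/p')$ we have $z=\cosh\xi$. Up to powers of $p$ absorbed in $f$, both $W_l$ and $A_l$ are therefore convolutions. The Mellin symbol of the Coulomb kernel is the standard one~\cite{Yaf}:
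\[
q_l(\nu)=\int_{-\infty}^\infty Q_l(\cosh\xi)\,e^{i\nu\xi}d\xi=\frac\pi2\left|\frac{\Gamma\big(\frac{l+1+i\nu}2\big)}{\Gamma\big(\frac{l+2+i\nu}2\big)}\right|^2 .
\]
Since $W_l=gL_l^{-1/2}$, operator monotonicity gives $W_l\ge W_{l+1}$, and hence $q_l\ge q_{l+1}$. The Gamma-function recurrence gives
\[
\frac{q_{l+1}}{q_{l-1}}=\frac{l^2+\nu^2}{(l+1)^2+\nu^2}.
\]
The symbol of $A_l$ is therefore
\[
\frac g\pi\,\frac{q_{l-1}(\nu)}{(l+1)^2+\nu^2},
\]
which decreases with $l$ for every $\nu$. This completes the proof of Theorem~3(c). $\square$

\end{document}
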